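\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\title{Pentagons and maximum degree without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Davey, Hurley, de Joannis de Verclos, Kang and Volec showed that a
triangle-free graph $G$ has at most $0.02073\,|G|\,\Delta(G)^4$ pentagons,
by means of a semidefinite certificate on $9295$ local flags. We give a
short proof by hand, using double counting and the inequalities of
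Cauchy--Schwarz and H\"older. It lowers the constant to $0.02052$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We give an elementary proof of the main pentagon bound of Davey, Hurley,
de Joannis de Verclos, Kang and Volec~\cite{DHJKV}. For a graph $G$, write
$|G|$ for its order, $\Delta(G)$ for its maximum degree and $P(G)$ for its
number of pentagons, that is, induced $5$-cycles. Erd\H{o}s~\cite{Erdos}
asked whether $P(G)\le(|G|/5)^5$ whenever $G$ has no triangle. This was
confirmed with flag algebras by Grzesik~\cite{Grzesik} and, independently,
by Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR}.

The authors of~\cite{DHJKV} asked for the best bound of the form
$P(G)\le c\,|G|\,\Delta(G)^4$. They conjectured that the answer is
$c=12/625=0.0192$, the value for the Clebsch graph, and they used their
local flag algebras to prove two upper bounds. The weaker one, which we
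recover along the way, is the following.

\begin{theorem}[simple pentagon bound; {\cite[Theorem~1.1]{DHJKV}}]
\label{thm:simple}
If $G$ is triangle-free, then $P(G)\le |G|\,\Delta(G)^4/40$.
\end{theorem}

The stronger one~\cite[Theorem~1.2]{DHJKV} has the constant $0.02073$. Its
proof develops the local flag calculus, reduces to regular graphs of large
degree, and then checks by computer a certificate with $278$ semidefinite
blocks on $9295$ flags of size $8$. We know of no other proof. Our result
contains this bound, with a slightly better constant.

\begin{theorem}[tighter pentagon bound]
\label{thm:tight}
If $G$ is triangle-free, then
\[
P(G)\le\frac{151}{7360}\,|G|\,\Delta(G)^4\le 0.02052\,|G|\,\Delta(G)^4 .
\]
\end{theorem}

The conjectured constant remains out of reach of our argument
(Remark~\ref{rem:tightness}). Xu~\cite{Xu} has recently proved, with a
flag algebra certificate, a sharp bound on $P(G)$ in terms of the number of
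edges. That bound gives the conjecture when $|G|\le 16\Delta(G)/5$, but it
gives no constant $c$ valid for all values of $|G|/\Delta(G)$.

Here is the plan of the proof. Counting pentagons by the edge opposite a
root vertex gives Theorem~\ref{thm:simple}, and this count is wasteful
unless the non-zero codegrees are concentrated near $\Delta(G)/2$. We show
that pentagons themselves force the codegrees to vary. To each root we
attach two matrices: a weighted adjacency matrix $Z$, and the covariance
matrix $C$ of the neighbourhood of a random neighbour of the root. Adjacent
vertices never lie in the same neighbourhood, so many pentagons make
$\tr(CZ)$ very negative. This forces $\tr C^2$ to be large, and summed over
all roots $\tr C^2$ is controlled by the variance of the codegrees. We work
directly in $G$, which need not be regular, and we take no limits.

Three ingredients have earlier sources. The count by opposite edges,
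together with the degree estimate in Lemma~\ref{lem:quadratic}, is used
in~\cite[Section~7.3]{DHJKV} for maximum degree at most five. The covariance
step is modelled on the Krein condition for triangle-free strongly regular
graphs; see Biggs~\cite{Biggs}, and Razborov~\cite{Razborov}, who extended
that condition to regular triangle-free graphs by counting. Finally,
comparing positive and negative eigenvalues through the vanishing trace of
the cube is a familiar device for triangle-free graphs, used for instance
in~\cite{Csikvari,EW,LNW}. We use no result from these papers in the
proofs.

\paragraph{Organisation.}
Section~\ref{sec:simple} sets up the count and proves
Theorem~\ref{thm:simple}. Section~\ref{sec:tight} introduces the covariance
matrix, proves a trace inequality, and deduces Theorem~\ref{thm:tight}.

\section{A simple pentagon bound}
\label{sec:simple}

Throughout, $G$ is a triangle-free graph with vertex set $V$, adjacency
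matrix $A$, order $n$ and maximum degree $\Delta$. Both theorems are trivial
without edges, so we assume $\Delta\ge1$. Sums over vertices run over
ordered tuples, with repetitions allowed.

\subsection{Codegree moments}

For $v,x\in V$, possibly equal, let
\[
p_{vx}:=\frac{|N(v)\cap N(x)|}{\Delta}\in[0,1].
\]
For $k\in\{1,2,3\}$ and $\alpha\in\{\frac12,1,\frac32\}$, put
\[
m_k:=\frac1{n\Delta}\sum_{v,x}p_{vx}^k,
\qquad
e_\alpha:=\frac1{n\Delta^2}\sum_{v,x,y}A_{xy}\,(p_{vx}p_{vy})^\alpha .
\]
Since $\sum_{v,x}|N(v)\cap N(x)|=\sum_w\deg(w)^2\le n\Delta^2$, we have
$m_1\le1$.

A closed walk of odd length contains an odd cycle. In $G$, therefore, every
closed walk of length five traverses a $5$-cycle, and this cycle is induced
because a chord would create a triangle. Each pentagon is traversed by ten
such walks. As $\Delta p_{vx}=(A^2)_{vx}$, the quantity to be bounded is
\begin{equation}
\label{eq:t}
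t:=\frac{10\,P(G)}{n\Delta^4}=\frac{\tr A^5}{n\Delta^4}=e_1 .
\end{equation}

\subsection{A weighted adjacency matrix}

For each root $v\in V$, define the symmetric $V\times V$ matrix $Z_v$ by
\[
Z_v(x,y):=\frac1\Delta\,A_{xy}\sqrt{p_{vx}p_{vy}} .
\]

\begin{lemma}[quadratic form bound]
\label{lem:quadratic}
For all $v\in V$ and $f\in\R^V$,
\[
f^\top Z_vf\le\sum_x p_{vx}(1-p_{vx})\,f_x^2 .
\]
In particular, every eigenvalue of $Z_v$ is at most $\frac14$, and
\begin{equation}
\label{eq:moments}
t\le m_2-m_3,\qquad e_{1/2}\le m_1-m_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S:=\{x:p_{vx}>0\}$. Triangle-freeness makes $S$ disjoint from $N(v)$.
A vertex $x$ has $\Delta p_{vx}$ neighbours in $N(v)$, and so at most
$\Delta(1-p_{vx})$ neighbours in $S$. By the AM--GM inequality,
\[
f^\top Z_vf
\le\frac1\Delta\sum_{x,y\in S}A_{xy}\,\frac{p_{vx}f_x^2+p_{vy}f_y^2}{2}
=\sum_{x\in S}\frac{|N(x)\cap S|}{\Delta}\,p_{vx}f_x^2
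\le\sum_x p_{vx}(1-p_{vx})\,f_x^2 .
\]
The eigenvalue bound follows from $p(1-p)\le\frac14$.
For~\eqref{eq:moments}, take $f_x=\sqrt{p_{vx}}$ and $f_x=1$ respectively,
sum over $v$, and divide by $n\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Since $p^2-p^3\le p/4$ for $p\ge0$, we have
$t\le m_2-m_3\le m_1/4\le1/4$. Now apply~\eqref{eq:t}.
\end{proof}

\section{A tighter pentagon bound}
\label{sec:tight}

The first inequality in~\eqref{eq:moments} can be written as
\begin{equation}
\label{eq:variance}
m_3-m_2^2\le m_2(1-m_2)-t .
\end{equation}
When $G$ is regular, the left side is the variance of $p_{vx}$, where $v$
and $x$ are the ends of a uniformly random walk of length two. We shall
bound it from below in terms of $t$ and $m_2$, for every $G$.

\subsection{A covariance matrix}

Let $p_v\in\R^V$ be the vector $(p_{vx})_{x\in V}$, and define
\[
M_v(x,y):=\frac{|N(v)\cap N(x)\cap N(y)|}{\Delta},
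\qquad
C_v:=\frac1\Delta\bigl(M_v-p_vp_v^\top\bigr).
\]
To treat all roots at once, form the block-diagonal matrices
$C:=\bigoplus_vC_v$ and $Z:=\bigoplus_vZ_v$.

\begin{lemma}[traces]
\label{lem:traces}
The matrix $C$ is positive semidefinite, and
\begin{enumerate}[label=(\roman*)]
\item $\tr Z^2=nt$ and $\tr Z^3=0$;
\item $\tr C=n(m_1-m_2)$ and $\tr(CZ)=-n\,e_{3/2}$;
\item $\tr C^2\le n(m_3-m_2^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\R^V$, Cauchy--Schwarz and $|N(v)|\le\Delta$ give
\[
(p_v^\top f)^2=\Bigl(\frac1\Delta\sum_{w\in N(v)}(Af)_w\Bigr)^2
\le\frac1\Delta\sum_{w\in N(v)}(Af)_w^2=f^\top M_vf .
\]
Hence each $C_v$ is positive semidefinite.

(i) The sum of the squared entries of $Z$ is $ne_1=nt$. Each $Z_v$ is
supported on the edges of a triangle-free graph, so $\tr Z_v^3=0$.

(ii) We have $C_v(x,x)=(p_{vx}-p_{vx}^2)/\Delta$, which gives $\tr C$. If
$xy$ is an edge, then $x$ and $y$ have no common neighbour, so
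$C_v(x,y)=-p_{vx}p_{vy}/\Delta$. This gives $\tr(CZ)$.

(iii) Expanding $M_v=\Delta C_v+p_vp_v^\top$, we find
\begin{equation}
\label{eq:expand}
\tr M_v^2=\Delta^2\tr C_v^2+2\Delta\,p_v^\top C_vp_v+\|p_v\|^4
\ge\Delta^2\tr C_v^2+\|p_v\|^4 .
\end{equation}
Count in two ways the tuples $(v,x,y,w,w')$ in which each of $v,x,y$ is
adjacent to each of $w,w'$:
\begin{equation}
\label{eq:K23}
\sum_{v,x,y}|N(v)\cap N(x)\cap N(y)|^2=\sum_{w,w'}|N(w)\cap N(w')|^3 .
\end{equation}
After division by $\Delta^2$, this reads
$\sum_v\tr M_v^2=n\Delta^2m_3$. Also, by Cauchy--Schwarz,
\[
\sum_v\|p_v\|^4\ge\frac1n\Bigl(\sum_v\|p_v\|^2\Bigr)^2=n\Delta^2m_2^2 .
\]
Summing~\eqref{eq:expand} over $v$ now gives (iii).
\end{proof}

\subsection{A trace inequality}

Cauchy--Schwarz gives $\tr C^2\cdot\tr Z^2\ge(\tr CZ)^2$. We can gain an
extra term, because only the negative eigenvalues of $Z$ help to make
$\tr(CZ)$ negative, while $\tr Z^3=0$ forces $Z$ to have positive
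eigenvalues as well.

\begin{lemma}[strengthened Cauchy--Schwarz]
\label{lem:cs}
Let $C$ and $Z$ be any real symmetric matrices of the same size. Suppose
that $C$ is positive semidefinite, that every eigenvalue of $Z$ is at most
$\frac14$, and that $\tr Z^3=0$. If $L:=-\tr(CZ)$ is positive, then
$\tr C>0$ and
\[
\tr C^2\cdot\tr Z^2\ge L^2\Bigl(1+\frac{4L}{\tr C}\Bigr).
\]
\end{lemma}

\begin{proof}
As $C\ne0$, we have $\tr C>0$. Work in an orthonormal eigenbasis of $Z$.
Let $z_i$ be the eigenvalues of $Z$, and let $c_i\ge0$ be the diagonal
entries of $C$ in this basis. Put $I:=\{i:z_i<0\}$. Every term
$z_i^2(1-4z_i)$ is non-negative, so
\begin{equation}
\label{eq:negative}
\tr Z^2=\tr(Z^2-4Z^3)=\sum_iz_i^2(1-4z_i)
\ge\sum_{i\in I}|z_i|^2+4\sum_{i\in I}|z_i|^3 .
\end{equation}
On the other hand, $L=-\sum_ic_iz_i\le\sum_{i\in I}c_i|z_i|$. The
inequalities of Cauchy--Schwarz and H\"older therefore give
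\begin{align*}
L^2&\le\sum_{i\in I}c_i^2\cdot\sum_{i\in I}|z_i|^2
\le\tr C^2\cdot\sum_{i\in I}|z_i|^2,\\
L^3&\le\sum_{i\in I}c_i\cdot\sum_{i\in I}c_i^2\cdot\sum_{i\in I}|z_i|^3
\le\tr C\cdot\tr C^2\cdot\sum_{i\in I}|z_i|^3 .
\end{align*}
Multiply~\eqref{eq:negative} by $\tr C^2$ and insert these two bounds.
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We may assume $t=e_1>0$, and then $e_{1/2}>0$. Put $\tau:=1-m_2$.
By~\eqref{eq:moments} and $m_1\le1$,
\[
0<e_{1/2}\le m_1-m_2\le\tau .
\]
Put $\kappa:=t/\tau$. Cauchy--Schwarz gives
$t^2\le e_{1/2}\,e_{3/2}$, so $e_{3/2}\ge t\kappa$. By
Lemma~\ref{lem:traces}(ii), the number $L=-\tr(CZ)$ satisfies
\[
L\ge nt\kappa>0,\qquad
\frac{L}{\tr C}\ge\frac{t\kappa}{\tau}=\kappa^2 .
\]
Lemmas~\ref{lem:quadratic} and~\ref{lem:traces} supply the hypotheses of
Lemma~\ref{lem:cs}. Together with parts (i) and (iii) of
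Lemma~\ref{lem:traces}, it yields
\[
n(m_3-m_2^2)\cdot nt\ge(nt\kappa)^2(1+4\kappa^2).
\]
Dividing by $n^2t$ and using~\eqref{eq:variance}, we obtain
\[
t(\kappa^2+4\kappa^4)\le m_3-m_2^2\le\tau(1-\tau)-t .
\]
Multiply by $\kappa/\tau$. Since $t\kappa/\tau=\kappa^2$ and
$\kappa(1-\tau)=\kappa-t$, the result is
\begin{equation}
\label{eq:polynomial}
t\le\kappa-\kappa^2-\kappa^4-4\kappa^6 .
\end{equation}
Finally,
\[
\kappa-\kappa^2-\kappa^4-4\kappa^6
=\frac4{23}+\frac1{32}
-\frac{23}{16}\Bigl(\kappa-\frac8{23}\Bigr)^2
-\Bigl(\kappa^2-\frac18\Bigr)^2(4\kappa^2+2).
\]
Thus $t\le\frac4{23}+\frac1{32}=\frac{151}{736}<0.2052$, and the theorem
follows from~\eqref{eq:t}.
\end{proof}

\begin{remark}[changing the root]
A single vertex may lie in $(1-o(1))\Delta^4/8$
pentagons~\cite[Section~4.5]{DHJKV}, so no bound on the count at one root
can improve Theorem~\ref{thm:simple}. Our proof passes this barrier
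at~\eqref{eq:K23}, which counts homomorphic copies of $K_{2,3}$ with the
root first on one side and then on the other.
\end{remark}

\begin{remark}[tightness]
\label{rem:tightness}
Equality holds in~\eqref{eq:polynomial} for $C_5$, where $t=\frac18$ and
$\kappa=\frac12$. For the Clebsch graph, $t=0.192$ and $\kappa=\frac25$,
and the right side is $0.198016$. At $\kappa=0.35$ the right side exceeds
$0.2051$, so~\eqref{eq:polynomial} alone cannot take the constant in
Theorem~\ref{thm:tight} below $0.02051$.
\end{remark}

\end{document}
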